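\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathfrak F}
\newcommand{\m}{\mathfrak m}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sH}{\mathscr H}
\newcommand{\sW}{\mathscr W}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\type}{\operatorname{type}}

\title{\bf Toppling invariants do not determine the critical sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
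\maketitle

\begin{abstract}
We disprove the conjecture of Schmidt and Verbitskiy (2009) that their covering map from the recurrent sandpiles of $\Z^d$ to the harmonic model is almost one-to-one: in every dimension $d\geq2$, almost every fibre is uncountable. If one asks instead whether a recurrent sandpile is determined by its class modulo bounded topplings, there is a transition above four dimensions. For $d\geq5$, almost every class contains a continuum of recurrent sandpiles, any two of which differ at a positive density of sites. For $d\leq4$, all recurrent members of almost every class agree up to sets of density zero. We deduce this from a description of translation-invariant bounded topplings in terms of the uniform spanning forest, obtained by adapting Hutchcroft's proof that tuples of its trees are indistinguishable.
\end{abstract}

\section{Introduction}

The \textbf{Abelian sandpile} \cite{BTW,Dhar} is a model of self-organized criticality in which each vertex $x$ of a set $\Lambda\subseteq\Z^d$ holds $\eta(x)$ grains, and may \textbf{topple} by passing one grain to each of its $2d$ neighbours. Toppling each vertex $x$ a total of $w(x)$ times turns $\eta$ into $\eta-\Delta w$, where $\Delta w(x)=\sum_{y\sim x}(w(x)-w(y))$. A configuration $\eta:\Lambda\to\{0,\ldots,2d-1\}$ is \textbf{recurrent} if every finite non-empty set $B\subseteq\Lambda$ contains a vertex $x$ with $\eta(x)\geq\deg_B(x)$, where $\deg_B(x)$ is the number of neighbours of $x$ in $B$. We write $\cR_\Lambda$ for the set of recurrent configurations, and put $\cR=\cR_{\Z^d}$. When $\Lambda$ is finite, the stationary law of the sandpile is the uniform measure $\nu_\Lambda$ on $\cR_\Lambda$. For $d\geq2$, as we assume throughout, these measures converge along every exhaustion of $\Z^d$ to the \textbf{sandpile measure} $\nu$ \cite{AJ,JR,JW}.

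In finite volume, the recurrent configurations are canonical representatives for configurations modulo topplings. Indeed, if $\Delta_\Lambda$ is the Laplacian with zero boundary conditions, then Dhar \cite{Dhar} proved that each coset of $\Delta_\Lambda\Z^\Lambda$ in $\Z^\Lambda$ contains exactly one element of $\cR_\Lambda$. Equivalently, a recurrent configuration is determined by its \textbf{toppling invariants} $\Delta_\Lambda^{-1}\eta$ mod $1$ \cite{DRSV}. Is the same true of a typical recurrent configuration of $\Z^d$?

It takes some work to pose this question, since the Green function of $\Z^d$ is not summable. Schmidt and Verbitskiy \cite{SV} did so as follows. Consider the ring of finitely supported functions $\Z^d\to\Z$ under convolution, and let $f=\Delta\delta_0$. Let $G$ be the Green function if $d\geq3$ and minus the potential kernel if $d=2$, normalized so that $f*G=\delta_0$. For each $g$ in the ideal $I=\{g: g*G\in\ell^1(\Z^d)\}$, the formula
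\[\xi_g(\eta)=(g*G)*\eta \mod 1\]
defines a continuous, equivariant map from $\cR$ to the \textbf{harmonic model}, which is the compact group of harmonic functions from $\Z^d$ to $\R/\Z$. Write $\xi=(\xi_g)_{g\in I}$. Schmidt and Verbitskiy proved that $\xi_g$ is surjective and preserves entropy whenever $g$ is not a multiple of $f$. They conjectured \cite[Section 7]{SV} that $\xi$ is \textbf{almost one-to-one}: that the set of $\eta\in\cR$ sharing their image with another element of $\cR$ is null for every measure of maximal entropy on $\cR$. The sandpile measure is such a measure (see Lemma~\ref{lem:entropy}). The analogous statement is true for dissipative sandpiles \cite{MRS,SV}, and Strasser \cite{Strasser} obtained almost one-to-one covers of some related algebraic systems. To our knowledge, the conjecture itself has remained open in every dimension.

In this paper we show that it is false.

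\begin{thm}\label{thm:main}
Let $d\geq2$, and let $\eta$ be distributed according to a measure of maximal entropy on $\cR$. There is a measurable function $\Theta:\cR\to(\R/\Z)^{(d-1)(d+2)/2}$ such that $\Theta(\eta)$ is uniformly distributed and independent of $\xi(\eta)$. In particular, $\eta$ almost surely shares its image under $\xi$ with uncountably many recurrent configurations.
\end{thm}

One might hope that this is merely a defect of the map $\xi$. Say that $\eta$ and $\eta'$ are \textbf{toppling equivalent} if $\eta'=\eta-\Delta w$ for some bounded $w:\Z^d\to\Z$. Equivalent configurations have the same image under $\xi$, since $(g*G)*\Delta w=g*w$ is integer-valued, but the kernel of $\xi$ contains more than these differences. The most direct analogue of Dhar's theorem would say that $\eta$ is determined by its equivalence class. Our second theorem shows that this fails too in high dimensions, so that no other choice of invariants of the class can rescue the conjecture there. Densities are measured along the boxes $\Lambda_n=[-n,n]^d\cap\Z^d$.

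\begin{thm}\label{thm:transition}
The following hold for $\nu$-almost every $\eta$.
\begin{enumerate}
\item If $d\leq4$, then every recurrent configuration that is toppling equivalent to $\eta$ agrees with $\eta$ outside a set of density zero.
\item If $d\geq5$, then there is an increasing family of sets $(A_t)_{t\in[0,1)}$ with $A_0=\emptyset$ such that the configurations $\eta-\Delta\one_{A_t}$ are all recurrent, and any two of them differ on a set of positive lower density.
\end{enumerate}
\end{thm}

This transition is inherited from the \textbf{uniform spanning forest} $\F$ of $\Z^d$, which is connected if and only if $d\leq4$ \cite{Pem}. Some definitions are needed to explain how. Let $F$ be a spanning forest of $\Z^d$ whose trees are infinite and one-ended. The \textbf{future} of $x$ is the infinite simple path from $x$ in $F$, the \textbf{parent} $p(x)$ is the vertex following $x$ on this path, and the \textbf{past} of $x$ is the finite set of vertices whose futures contain $x$. The \textbf{route} of a directed edge $(y,x)$ of $\Z^d$ is the path that descends the future of its tail $y$ from infinity and then steps to $x$.

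Fix an ordering of the $2d$ unit vectors. A total order on the trees of $F$ then gives a \textbf{depth-first order} $\prec$ on the directed edges. Edges with tails in different trees are ordered as those trees are. Edges with tails in the same tree are ordered lexicographically by their routes: we compare the first steps at which the routes differ, and a route precedes its extensions. We associate to this order the configuration
\begin{equation}\label{eq:psi}
\Psi(x)=\#\{y\sim x:(p(x),x)\prec(y,x)\}.
\end{equation}
Given $\F$, assign independent uniform labels in $[0,1)$ to its trees, and let $U_x$ be the label of the tree containing $x$. Write $\Psi(\F,U)$ for the configuration obtained by ordering the trees by their labels, and put $A_t=\{x:U_x<t\}$ for $t\in[0,1]$. Subtracting $t$ from every label modulo $1$ moves the trees of $A_t$ to the end of the order. A vertex outside $A_t$ then gains one grain for each neighbour in $A_t$, and a vertex of $A_t$ loses one for each neighbour outside it, so that
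\begin{equation}\label{eq:rotation}
\Psi(\F,U-t)=\Psi(\F,U)-\Delta\one_{A_t}.
\end{equation}
Our general result says that every invariant bounded toppling is built from these rotations.

\begin{thm}\label{thm:general}
Let $d\geq2$ and $K\geq1$. Let $(\eta,w)$ be a translation-invariant random pair such that $\eta$ has law $\nu$, $w$ takes values in $\{0,\ldots,K\}$, and $\eta-\Delta w\in\cR$ almost surely. Then $(\eta,w)$ can be coupled with sets $A^1,\ldots,A^K$ so that $w=\sum_{j=1}^K\one_{A^j}$ and, for each $j$, the pair
\[\Bigl(\eta-\sum_{i<j}\Delta\one_{A^i},\;A^j\Bigr)\]
has the law of $(\Psi(\F,U),A_{T_j})$ for some $[0,1]$-valued random variable $T_j$ independent of $(\F,U)$.
\end{thm}

The case $w=0$ says that $\Psi(\F,U)$ has law $\nu$. This is a depth-first version of the representations of $\nu$ due to Athreya and J\'arai \cite{AJ} for $d\leq4$ and to J\'arai and Redig \cite{JR} for $d\geq5$, where the randomly ordered trees first appear. See \cite{GJ} for a different coding of $\nu$ by $\F$, and \cite{LS} for the action of harmonic functions on sandpiles in finite domains. The new difficulty in Theorem~\ref{thm:general} is that $w$ may depend on $\eta$ in an arbitrary way, so that the order in which the trees topple is not under our control. We overcome this with the method that Hutchcroft \cite{H} introduced to prove that $k$-tuples of trees of $\F$ are indistinguishable: condition on the futures of all distant vertices, rebuild the rest of the forest with Wilson's algorithm, and use the Liouville property to erase the starting points of the walks. He applies this to properties of the forest itself and obtains a zero-one law. We apply it to an order that is not a function of the forest, and obtain exchangeability.

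Theorems~\ref{thm:transition} and \ref{thm:general} are proved in Section~\ref{sec:proof}. This already disproves the conjecture for $d\geq5$. Theorem~\ref{thm:main} is proved by a separate spectral argument in Section~\ref{sec:every}. Background on sandpiles and on Wilson's algorithm can be found in \cite{Jsurvey} and \cite{LP} respectively.

\section{Proof}\label{sec:proof}

We use the following facts about the uniform spanning forest, due to Pemantle \cite{Pem} and to Benjamini, Lyons, Peres, and Schramm \cite{BLPS}.

\begin{thm}\label{thm:usf}
Let $d\geq2$. Wired uniform spanning trees converge to $\F$ along every exhaustion of $\Z^d$. The law of $\F$ is translation-invariant and mixing, and its trees are almost surely infinite and one-ended. If $d\leq4$ then $\F$ is almost surely connected. If $d\geq5$ then $\F$ has infinitely many trees almost surely, the probability that $0$ and $x$ lie in the same tree tends to zero as $x\to\infty$, and $\F$ can be sampled by Wilson's algorithm rooted at infinity.
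\end{thm}

We begin with the finite-volume versions of \eqref{eq:psi} and \eqref{eq:rotation}. Let $\Lambda$ be finite, and let $\partial\Lambda$ be the set of directed edges $(y,x)$ with $y\notin\Lambda$ and $x\in\Lambda$. A \textbf{wired tree} is a map $p$ assigning a neighbour to each vertex of $\Lambda$, such that the iterates of every vertex eventually leave $\Lambda$. Let $\cT_\Lambda$ be the set of wired trees. By Dhar's theorem and the matrix-tree theorem, $|\cR_\Lambda|=\det\Delta_\Lambda=|\cT_\Lambda|$.

Given $p\in\cT_\Lambda$, each directed edge $(y,x)$ with $x\in\Lambda$ has an \textbf{address}. If $y\notin\Lambda$, this is the word whose only letter is $(y,x)$. Otherwise it is the address of $(p(y),y)$ followed by the letter $x-y$. The first letter of the address is the \textbf{root} of the edge, and the root of a vertex $x$ is that of $(p(x),x)$. Given a total order $\sigma$ on $\partial\Lambda$, we order edges lexicographically by their addresses, with a word preceding its extensions, and define $\Psi_\sigma(p)$ by \eqref{eq:psi}. For $S\subseteq\partial\Lambda$, let $b_S(x)$ be the number of edges of $S$ with head $x$. For $\eta\in\cR_\Lambda$ and $b\in\Z^\Lambda$, let $\eta\oplus b$ be the recurrent element of $\eta+b+\Delta_\Lambda\Z^\Lambda$.

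The first part of the next lemma is a depth-first form of the burning bijection of Majumdar and Dhar \cite{MD}; compare \cite{PYY}.

\begin{lemma}\label{lem:burning}
The map $\Psi_\sigma$ is a bijection from $\cT_\Lambda$ to $\cR_\Lambda$. If $S$ is an initial segment of $\sigma$ and $A$ is the set of vertices whose root in $p$ belongs to $S$, then
\begin{equation}\label{eq:fire}
\Psi_\sigma(p)\oplus b_S=\Psi_\sigma(p)+b_S-\Delta_\Lambda\one_A.
\end{equation}
\end{lemma}

\begin{proof}
Given a non-empty set $B\subseteq\Lambda$, let $x$ be the vertex of $B$ for which $(p(x),x)$ comes first. Every neighbour $y\in B$ of $x$ satisfies $(p(x),x)\prec(p(y),y)\prec(y,x)$. Hence $\Psi_\sigma(p)(x)\geq\deg_B(x)$, and $\Psi_\sigma(p)$ is recurrent.

Since $|\cT_\Lambda|=|\cR_\Lambda|$, the map is bijective if it is injective. Let $p\neq p'$, and write $a(x)$ and $a'(x)$ for the addresses of the parent edge of $x$ in the two trees. Among the vertices with $a(x)\neq a'(x)$, choose one minimizing $\min\{a(x),a'(x)\}$, and suppose that $\alpha=a(x)<a'(x)$. Consider an edge $(y,x)$ whose address in $p$ is at most $\alpha$. Either $y\notin\Lambda$, or $a(y)<\alpha$ and hence $a(y)=a'(y)$. In both cases the edge has the same address in $p'$, where it therefore strictly precedes the parent edge of $x$. There are $2d-\Psi_\sigma(p)(x)$ such edges, so that $\Psi_\sigma(p')(x)<\Psi_\sigma(p)(x)$.

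Finally, let $\sigma'$ be obtained from $\sigma$ by moving $S$ to the end. On passing from $\Psi_\sigma(p)$ to $\Psi_{\sigma'}(p)$, a vertex $x\notin A$ gains $\deg_A(x)+b_S(x)$ grains, and a vertex $x\in A$ loses $2d-\deg_A(x)-b_S(x)$. Thus the right side of \eqref{eq:fire} equals $\Psi_{\sigma'}(p)$, which is recurrent.
\end{proof}

We will apply this bijection to the restriction of an infinite configuration, using an order that depends on the configuration. The resulting tree need not be uniform, but the following standard entropy estimate shows that it avoids events that are exponentially unlikely for the uniform tree.

\begin{lemma}\label{lem:entropy}
The measure $\nu$ has maximal entropy on $\cR$. If $c>0$ and $\mathcal B_n\subseteq\cR_{\Lambda_n}$ satisfy $|\mathcal B_n|\leq e^{-c|\Lambda_n|}|\cR_{\Lambda_n}|$ for all large $n$, then $\nu(\eta|_{\Lambda_n}\in\mathcal B_n)\to0$.
\end{lemma}

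\begin{proof}
Restrictions of recurrent configurations are recurrent. Hence $h=\lim|\Lambda_n|^{-1}\log|\cR_{\Lambda_n}|$ exists by subadditivity, and is an upper bound for the topological entropy of $\cR$. Let $H_m$ be the Shannon entropy of the marginal of $\nu$ on $\Lambda_m$. Tile $\Lambda_n$, apart from a boundary layer, by translates of $\Lambda_m$. Since $\nu_\Lambda\to\nu$ along every exhaustion, the marginals of $\nu_{\Lambda_n}$ on tiles far from the boundary are uniformly close to that of $\nu$. Subadditivity of entropy therefore gives $H_m\geq h|\Lambda_m|$ on letting $n\to\infty$, which proves the first claim. The second follows from
\[h|\Lambda_n|\leq H_n\leq\log2+\log|\cR_{\Lambda_n}|-c|\Lambda_n|\,\nu(\eta|_{\Lambda_n}\in\mathcal B_n).\qedhere\]
\end{proof}

Let $\Omega$ be the space of triples $\omega=(p,\prec,A)$, where $p$ assigns a neighbour to each vertex of $\Z^d$, $\prec$ is a binary relation on directed edges, and $A\subseteq\Z^d$. This space is compact in the product topology. Write $F=\{\{x,p(x)\}:x\in\Z^d\}$. We call $\omega$ a \textbf{marked forest} if $F$ is a forest of infinite one-ended trees with parent map $p$, the relation $\prec$ is the depth-first order given by some total order on these trees, and $A$ is the union of an initial segment of the trees. In this case we define $\Psi(\omega)$ by \eqref{eq:psi}.

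For finite $W\subseteq\Z^d$, let $\cG_W$ be the $\sigma$-algebra generated by $p|_{W^c}$, by $A\setminus W$, and by the restriction of $\prec$ to edges with tails in $W^c$. Let $\sE_W\in\cG_W$ be the event that no vertex outside $W$ has its parent in $W$. A random marked forest has the \textbf{resampling property} if, for every finite $W$, the conditional law of $p|_W$ given $\cG_W$ is uniform on $\cT_W$ almost surely on the event $\sE_W$.

\begin{lemma}\label{lem:limit}
Let $\eta$ have law $\nu$ and let $K\geq1$. For each $n$, let $\sigma_n$ be a total order on $\partial\Lambda_n$, let $S_n$ be an initial segment of $\sigma_n$, and let $b_n$ be a sum of at most $K$ functions of the form $b_S$. All of these may be random and depend on $\eta$. Let $\omega_n$ consist of the wired tree $\Psi_{\sigma_n}^{-1}(\eta|_{\Lambda_n}\oplus b_n)$, its order on edges, and the set of vertices with root in $S_n$.

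Recentre $\omega_n$ at an independent uniform point of $\Lambda_n$, and extend it arbitrarily to an element of $\Omega$. Then every subsequential limit in distribution is a translation-invariant marked forest with the resampling property, whose forest $F$ has the law of $\F$.
\end{lemma}

The proof combines a concentration estimate with the local switching argument of Lanford and Ruelle \cite{LR}. The identification of the law of $F$ is closely related to Sheffield's theorem \cite{Sheffield} that $\F$ is the only essential spanning forest of maximal entropy.

\begin{proof}
Let $\omega$ be a subsequential limit. It is translation-invariant since $|\partial\Lambda_n|/|\Lambda_n|\to0$.

For a function $\varphi$ of finitely many coordinates of $\Omega$, let $\langle\varphi\rangle_n$ be $|\Lambda_n|^{-1}$ times the sum of those translates of $\varphi$ that involve only vertices of $\Lambda_{n-1}$. Call $\varphi$ \textbf{balanced} if for every $\eps>0$ there is $c>0$ with the following property: for all large $n$ and every deterministic order $\sigma$ with initial segment $S$, the triple given by a uniform element of $\cT_{\Lambda_n}$ satisfies $|\langle\varphi\rangle_n|>\eps$ with probability at most $e^{-c|\Lambda_n|}$.

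The number of possible values $(\sigma,S,b)$ of $(\sigma_n,S_n,b_n)$ is at most $\exp(O(n^{d-1}\log n))$, and for each of them the map $\zeta\mapsto\Psi_\sigma^{-1}(\zeta\oplus b)$ is a bijection from $\cR_{\Lambda_n}$ to $\cT_{\Lambda_n}$. If $\varphi$ is balanced, the configurations for which \emph{some} such value gives $|\langle\varphi\rangle_n|>\eps$ therefore form an exponentially small proportion of $\cR_{\Lambda_n}$. By Lemma~\ref{lem:entropy}, $\langle\varphi\rangle_n(\omega_n)\to0$ in probability. We conclude that
\begin{equation}\label{eq:balanced}
\E\varphi(\omega)=0\quad\text{for every balanced }\varphi.
\end{equation}
We now exhibit two families of balanced functions. In each case we choose a box $Q$ containing all the vertices involved in $\varphi$. By splitting $\Z^d$ into finitely many cosets of a sublattice, it is enough to bound the sum over a set of $z$ for which the boxes $Q+z$ are disjoint.

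First, let $B$ be a finite set of edges and let $\varphi=\one(B\subseteq F)-\P(B\subseteq\F)$. The translates under consideration are increasing functions of disjoint sets of edges. The uniform spanning tree is negatively associated \cite{FM} (see also \cite[Chapter 4]{LP}), so the moment generating function of their sum is at most the product of their moment generating functions, for either sign of the parameter. Hoeffding's inequality therefore applies. The means of these translates tend to zero with the distance to the boundary by Theorem~\ref{thm:usf}, so $\varphi$ is balanced. It follows from \eqref{eq:balanced} that $F$ has the law of $\F$.

Second, let $W$ be finite, let $q\in\cT_W$, let $\sH\subseteq\sE_W$ be a cylinder event in $\cG_W$, and let
\[\varphi=\one(\sH)\bigl(\one(p|_W=q)-|\cT_W|^{-1}\bigr).\]
Take $Q$ to contain $W$ and all of its neighbours. Let $J$ be the set of $z$ under consideration at which the translate of $\sE_W$ occurs, and let $W_J=\bigcup_{z\in J}(W+z)$. The set $J$ is determined by the values of $p$ outside all the sets $W+z$, and no vertex outside $W_J$ has its parent in $W_J$. Thus, given $J$ and the values of $p$ outside $W_J$, the restrictions of $p$ to the sets $W+z$ with $z\in J$ are independent uniform wired trees. They affect neither the roots of vertices outside $W_J$ nor the addresses of edges with tails outside $W_J$. In particular, they do not affect which translates of $\sH$ occur. Conditionally, our sum is therefore a sum of independent, bounded, centred random variables, and $\varphi$ is balanced by Hoeffding's inequality. Now \eqref{eq:balanced} and the monotone class theorem give the conditional law required by the resampling property.

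Lastly, we check that $\omega$ is a marked forest. Each of the following is a countable family of local conditions, which hold for $\omega_n$ away from the boundary and so hold for $\omega$.
\begin{itemize}
\item The relation $\prec$ is a total order, and $p(p(x))\neq x$ for every $x$.
\item We have $x\in A$ if and only if $p(x)\in A$, and edges with tails in $A$ precede all other edges.
\item Two edges whose tails have a common iterate under $p$ are ordered by the depth-first rule.
\item If the set of vertices having $y$ as an iterate (including $y$) is finite, then the edges with tails in this set, together with $(p(y),y)$, form an interval of $\prec$.
\end{itemize}
By the first condition, the iterates of each vertex form a non-backtracking path in $F$. The trees of $F$ are one-ended, so $p$ is its parent map and all pasts are finite. Each tree is the increasing union of the pasts of the vertices along a future. By the last condition, the edges with tails in any one tree thus form an interval of $\prec$. Hence $\prec$ induces a total order on the trees, and the second and third conditions complete the proof.
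\end{proof}

The next lemma is the main step, and its proof follows that of \cite[Lemma 2.4]{H}. Given a marked forest and vertices $\mathbf u=(u_1,\ldots,u_k)$, let $\sW(\mathbf u)$ be the event that these vertices lie in $k$ different trees. On this event, $\type(\mathbf u)$ records the order in which the $k$ trees appear, together with the set $\{i:u_i\in A\}$. Off this event we leave the type undefined.

\begin{lemma}\label{lem:exchangeable}
Let $d\geq5$, and let $\omega$ be a random marked forest with the resampling property whose forest $F$ has the law of $\F$. For each $k\geq1$ there is a function $\pi_k$ on types, invariant under permutations of $\{1,\ldots,k\}$, such that
\[\P(\type(\mathbf u)=\theta\mid F)=\pi_k(\theta)\quad\text{almost surely on }\sW(\mathbf u)\]
for every $k$-tuple $\mathbf u$ and every type $\theta$.
\end{lemma}

\begin{proof}
Let $W_R$ be the set of vertices whose past is contained in $\Lambda_R$. Since pasts are finite, $W_R$ increases to $\Z^d$ almost surely. Its complement is the union of the futures of the vertices outside $\Lambda_R$, so the event $\{W_R=W\}$ belongs to $\cG_W$ and is contained in $\sE_W$. Let $\cG^R$ be the $\sigma$-algebra generated by $W_R$ and by the data defining $\cG_W$ for $W=W_R$. Given $\cG^R$, the restriction of $p$ to $W_R$ is a uniform wired tree. Moreover, $\cG^R$ determines the type of every tuple of vertices outside $W_R$, including whether it is defined.

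Given $\omega$, run $k$ independent simple random walks from the origin, and consider the tuple of vertices at which they first leave $W_R$. Let $\pi_{k,R}(\theta)$ be the unconditional probability that this tuple has type $\theta$. The function $\pi_{k,R}$ is invariant under permutations. Let $\pi_k$ be any subsequential limit of $\pi_{k,R}$ as $R\to\infty$.

Fix distinct vertices $u_1,\ldots,u_k$, a type $\theta$, and a cylinder event $\sC$ for $F$. Extend $\mathbf u$ to an enumeration $u_1,u_2,\ldots$ of $\Z^d$. Let $X^1,X^2,\ldots$ be independent lazy random walks started at these vertices, independent of $\omega$. Define $F^R$ by keeping the parents of the vertices outside $W_R$ and choosing the remaining parents by Wilson's algorithm, using the walks $X^i$ in order and taking $W_R^c$ as the root. Jointly with the data in $\cG^R$, the forest $F^R$ has the same law as $F$. Let $F^\infty$ be obtained from the same walks by Wilson's algorithm rooted at infinity. For $R\leq\infty$, write $\sC^R$ and $\sW^R$ for the events that $\sC$ and $\sW(\mathbf u)$ hold for $F^R$.

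The loop-erasure of an initial segment of a transient path converges locally to the loop-erasure of the whole path as the segment grows. Since $W_R\uparrow\Z^d$, induction on the steps of the algorithm shows that $F^R\to F^\infty$ almost surely. Thus $\P(\sC^R\triangle\sC^\infty)\to0$. A path joining two of $u_1,\ldots,u_k$ in $F^\infty$ is present in $F^R$ for all large $R$, so that $\P(\sW^R\setminus\sW^\infty)\to0$. The events $\sW^R$ and $\sW^\infty$ have equal probabilities, and hence $\P(\sW^R\triangle\sW^\infty)\to0$ also.

Let $Y^R_i$ be the first vertex of $X^i$ outside $W_R$, and put $\mathbf Y^R=(Y_1^R,\ldots,Y_k^R)$. On the event $\sW^R$, none of the first $k$ walks is stopped by an earlier branch, so that $u_i$ and $Y_i^R$ lie in the same tree of $F^R$ for each $i\leq k$. Consequently,
\begin{align}
\P\bigl(\sC\cap\sW(\mathbf u)\cap\{\type(\mathbf u)=\theta\}\bigr)
&=\P\bigl(\sC^R\cap\sW^R\cap\{\type(\mathbf Y^R)=\theta\}\bigr)\nonumber\\
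&=\P\bigl(\sC^\infty\cap\sW^\infty\cap\{\type(\mathbf Y^R)=\theta\}\bigr)+o(1)\label{eq:transfer}
\end{align}
as $R\to\infty$.

Let $\eps>0$. The event $\sC^\infty\cap\sW^\infty$ depends only on the walks. We may therefore find $m$, and an event $\sD$ depending only on the first $m$ steps of finitely many walks, such that $\P(\sD\triangle(\sC^\infty\cap\sW^\infty))\leq\eps$. We now use the Liouville property of $\Z^d$, in the form that the laws at time $\ell$ of lazy walks started at $x$ and at $0$ have total variation distance tending to zero as $\ell\to\infty$. If a finite set $W$ contains every vertex within distance $\ell$ of $x$ or of $0$, then the same distance bounds that between the two exit distributions from $W$. Condition on $\cG^R$ and on the first $m$ steps of the walks. Each $X^i_m$ has only finitely many possible values, and $W_R\uparrow\Z^d$. So, with probability tending to one, the conditional law of $\mathbf Y^R$ is within $o(1)$ in total variation of the law of $k$ independent exit points from the origin. Since $\sD$ is independent of $\omega$, this gives
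\[\P\bigl(\sD\cap\{\type(\mathbf Y^R)=\theta\}\bigr)=\P(\sD)\,\pi_{k,R}(\theta)+o(1).\]
Combine this with \eqref{eq:transfer}, let $R\to\infty$ along the subsequence defining $\pi_k$, and then let $\eps\to0$. We obtain
\[\P\bigl(\sC\cap\sW(\mathbf u)\cap\{\type(\mathbf u)=\theta\}\bigr)=\P(\sC\cap\sW(\mathbf u))\,\pi_k(\theta).\]
The lemma follows since $\sC$ was an arbitrary cylinder event.
\end{proof}

\begin{corollary}\label{cor:law}
Let $d\geq2$, and let $\omega$ be a translation-invariant marked forest with the resampling property whose forest $F$ has the law of $\F$. Then $(\Psi(\omega),A)$ has the law of $(\Psi(\F,U),A_T)$ for some $[0,1]$-valued random variable $T$ independent of $(\F,U)$.
\end{corollary}

\begin{proof}
If $d\leq4$ then $F$ has a single tree, so that $A$ is either $\emptyset$ or $\Z^d$. The event $\{A=\emptyset\}$ is invariant and $F$ is ergodic, so conditioning on this event does not change the law of $F$. We may therefore take $T\in\{0,1\}$.

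If $d\geq5$, list the trees of $F$ in the order in which they are first met by a fixed enumeration of $\Z^d$. By Lemma~\ref{lem:exchangeable}, for each $k$ the type of the first $k$ trees is independent of $F$ and has a permutation-invariant law. By de Finetti's theorem, the indicators that the trees belong to $A$ are a mixture of i.i.d.\ Bernoulli sequences. Let $T$ have the mixing law. Given the first $k$ indicators, permutation invariance forces the order of these $k$ trees to be uniform among the orders that put the trees of $A$ first. Independent uniform labels and the set $A_T$ produce the same law for every $k$, and the claim follows.
\end{proof}

The two remaining proofs assemble these pieces.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $n$ and write $\Lambda=\Lambda_n$. For $1\leq j\leq K$, let $S^j=\{(y,x)\in\partial\Lambda:w(y)\geq j\}$, and choose by some fixed rule an order $\sigma^j$ having $S^j$ as an initial segment. Put $\eta^0_n=\eta|_\Lambda$ and $\eta^j_n=\eta^{j-1}_n\oplus b_{S^j}$. Let $\omega_n^j$ consist of the wired tree $\Psi_{\sigma^j}^{-1}(\eta_n^{j-1})$, its order on edges, and the set $A_n^j$ of vertices with root in $S^j$. By Lemma~\ref{lem:burning},
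\begin{equation}\label{eq:steps}
\eta_n^j=\eta|_\Lambda+\sum_{i\leq j}b_{S^i}-\Delta_\Lambda\sum_{i\leq j}\one_{A_n^i}.
\end{equation}
On the other hand, the configuration
\[(\eta-\Delta w)|_\Lambda=\eta|_\Lambda+\sum_{i\leq K}b_{S^i}-\Delta_\Lambda(w|_\Lambda)\]
is recurrent and lies in the same coset as $\eta_n^K$. The two are therefore equal. Since $\Delta_\Lambda$ is invertible, we have $w=\sum_j\one_{A^j_n}$ on $\Lambda$.

Recentre $(\eta,w,\omega_n^1,\ldots,\omega_n^K)$ at an independent uniform point of $\Lambda_n$, and take a subsequential limit in distribution, denoted $(\eta,w,\omega^1,\ldots,\omega^K)$. The law of $(\eta,w)$ is unchanged, by translation invariance. Let $A^j$ be the marked set of $\omega^j$. By Lemma~\ref{lem:limit}, each $\omega^j$ satisfies the hypotheses of Corollary~\ref{cor:law}. The identities \eqref{eq:psi} and \eqref{eq:steps} are local, and the terms $b_{S^i}$ vanish away from the boundary. In the limit we thus have
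\[w=\sum_{j=1}^K\one_{A^j}\qquad\text{and}\qquad\Psi(\omega^j)=\eta-\sum_{i<j}\Delta\one_{A^i}.\]
The theorem now follows from Corollary~\ref{cor:law}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
Theorem~\ref{thm:general} with $w=0$ shows that $\Psi(\F,U)$ has law $\nu$.

Suppose that $d\leq4$. Then $\Psi(\F,U)$ is an equivariant function of $\F$ alone, so $\nu$ is ergodic. By the ergodic theorem, for $\nu$-almost every $\eta$ the empirical measures of the translates of $\eta$ over $\Lambda_n$ converge to $\nu$. Fix such an $\eta$, and let $w$ be bounded and integer-valued with $\eta-\Delta w\in\cR$. After adding a constant, $w$ takes values in $\{0,\ldots,K\}$ for some $K$. Since $\cR$ is closed, every subsequential limit of the empirical measures of $(\eta,w)$ satisfies the hypotheses of Theorem~\ref{thm:general}. As $\F$ is connected, each of the sets $A^j$ in that theorem is $\emptyset$ or $\Z^d$. Every such limit is therefore supported on pairs in which $w$ is constant. It follows that $\{x:\Delta w(x)\neq0\}$ has density zero, as required.

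Suppose that $d\geq5$, and take $\eta=\Psi(\F,U)$ and $A_t=\{x:U_x<t\}$. By \eqref{eq:rotation}, $\eta-\Delta\one_{A_t}=\Psi(\F,U-t)$ for every $t\in[0,1)$. This configuration is recurrent by the first paragraph of the proof of Lemma~\ref{lem:burning}, which applies equally in infinite volume.

The pair $(\F,U)$ is mixing. Indeed, $\F$ is mixing, and the labels in two distant boxes are conditionally independent given $\F$ unless some tree meets both boxes, an event whose probability tends to zero. Since $\F$ is disconnected, there is a unit vector $e$ such that $0$ and $e$ lie in different trees with positive probability. By the ergodic theorem, almost surely, for every pair of non-empty open intervals $J,J'\subseteq[0,1)$ with rational endpoints the set
\[\{x:U_x\in J,\ U_{x+e}\in J'\}\]
has positive density. Given $0\leq s<t<1$, choose $J\subseteq(s,t)$ and $J'\subseteq(t,1)$. At every vertex $x$ of this set we have $\Delta\one_{A_t\setminus A_s}(x)>0$, so that $\eta-\Delta\one_{A_s}$ and $\eta-\Delta\one_{A_t}$ differ at $x$.
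\end{proof}

\section{The conjecture fails in every dimension}\label{sec:every}

Theorem~\ref{thm:transition} shows that bounded topplings cannot account for a macroscopic failure of the conjecture when $d\leq4$. The failure in these dimensions has a different source. The map $\xi$ records the third differences of $G*\eta$ modulo $1$. The second differences are not given by absolutely convergent sums, but they do exist in $L^2$, and we will see that $\xi$ does not determine them.

Let $\m$ be the ideal generated by the functions $D_i=\delta_0-\delta_{e_i}$, where $e_1,\ldots,e_d$ are the coordinate vectors, and let $(f)$ be the ideal generated by $f$. We need the following results of Schmidt and Verbitskiy \cite[Theorem 2.4 and Section 5]{SV}.

\begin{thm}\label{thm:SV}
Let $d\geq2$. Then $I=(f)+\m^3$. If $g\in I\setminus(f)$ and $\eta$ is distributed according to a measure of maximal entropy on $\cR$, then $\xi_g(\eta)$ is distributed according to Haar measure on the harmonic model.
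\end{thm}

The harmonic model contains the constant functions, so in this situation $\xi_g(\eta)(0)$ is uniform on $\R/\Z$. We also recall that $f$ is an irreducible Laurent polynomial when $d\geq2$ \cite[Section 2]{SV}, so that $(f)$ is a prime ideal.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\hat g(\theta)=\sum_xg(x)e^{-ix\cdot\theta}$ for $\theta\in[-\pi,\pi)^d$. The bounded stationary process $\eta$ has a spectral representation $\eta(x)=\int e^{ix\cdot\theta}Z(d\theta)$. We have $\hat f(\theta)\geq c|\theta|^2$ for some $c>0$, while $\hat g(\theta)=O(|\theta|^j)$ for $g\in\m^j$. For $g\in\m^2$ the ratio $\hat g/\hat f$ is therefore bounded, and we can define
\[Y_g(x)=\int_{\theta\neq0}e^{ix\cdot\theta}\,\frac{\hat g(\theta)}{\hat f(\theta)}\,Z(d\theta)\]
in $L^2$. The field $Y_g$ is real and stationary, and is a measurable function of $\eta$. The map $g\mapsto Y_g$ is additive and commutes with translations.

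If $g\in\m^3$, then $g*G$ is summable and $f*(g*G)=g$. The Fourier transform of $g*G$ is thus continuous and equals $\hat g/\hat f$ away from the origin, so it vanishes at the origin. Hence
\begin{equation}\label{eq:agree}
Y_g=\xi_g(\eta)\mod1\qquad\text{almost surely for every }g\in\m^3.
\end{equation}
Define
\[\Theta(\eta)=\bigl(Y_{D_i*D_j}(0)\bmod1\bigr)_{1\leq i\leq j\leq d,\ (i,j)\neq(d,d)},\]
which has $(d-1)(d+2)/2$ coordinates.

The maps $\xi_g$ vanish for $g\in(f)$, and $\m^3$ is an ideal. By Theorem~\ref{thm:SV} and \eqref{eq:agree}, every integer combination of coordinates of $\xi(\eta)$ therefore equals $Y_g(0)$ mod $1$ for some $g\in\m^3$. To prove that $\Theta(\eta)$ is uniform and independent of $\xi(\eta)$, it is thus enough to show that
\begin{equation}\label{eq:zero}
\E e^{2\pi iY_h(0)}=0
\end{equation}
whenever $h=q+g$, where $g\in\m^3$ and $q$ is a non-trivial integer combination of the functions $D_i*D_j$ used to define $\Theta$.

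Fix such an $h$. The quadratic part of the Taylor expansion of $\hat h$ at the origin is non-zero and has no $\theta_d^2$ term. For an element of $(f)$, the quadratic part is a multiple of $|\theta|^2$. Hence $h\notin(f)$. If $x\neq y$, then $\delta_{-x}-\delta_{-y}$ belongs to $\m$, but does not belong to $(f)$ since its Fourier transform vanishes only to first order. As $(f)$ is prime, we deduce that
\[g'=(\delta_{-x}-\delta_{-y})*h\in\m^3\setminus(f).\]
By \eqref{eq:agree} and Theorem~\ref{thm:SV}, the difference $Y_h(x)-Y_h(y)=Y_{g'}(0)$ is uniform modulo $1$. The random variables $e^{2\pi iY_h(x)}$, $x\in\Z^d$, are therefore orthonormal. By Bessel's inequality their means are square-summable, and by stationarity these means are all equal. This proves \eqref{eq:zero}.

The conditional law of $\eta$ given $\xi(\eta)$ is almost surely concentrated on the fibre of $\xi$ containing $\eta$, and its image under $\Theta$ is uniform. This fibre is therefore almost surely uncountable.
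\end{proof}

Two questions are left open by our arguments. When $d\leq4$, we do not know whether the set of density zero in Theorem~\ref{thm:transition} is always empty, that is, whether $\nu$-almost every configuration is the only recurrent member of its toppling class. When $d\geq5$, we do not know whether the labels $U$ are a measurable function of $\Psi(\F,U)$. If they are, then the rotations \eqref{eq:rotation} define a measure-preserving action of the circle on $(\cR,\nu)$ that commutes with translations and preserves every toppling class.

\begin{thebibliography}{99}
\footnotesize

\bibitem{AJ} S.~R. Athreya and A.~A. J\'arai. Infinite volume limit for the stationary distribution of Abelian sandpile models. \emph{Comm. Math. Phys.}, 249:197--213, 2004.

\bibitem{BTW} P.~Bak, C.~Tang, and K.~Wiesenfeld. Self-organized criticality: an explanation of the $1/f$ noise. \emph{Phys. Rev. Lett.}, 59:381--384, 1987.

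\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres, and O.~Schramm. Uniform spanning forests. \emph{Ann. Probab.}, 29:1--65, 2001.

\bibitem{Dhar} D.~Dhar. Self-organized critical state of sandpile automaton models. \emph{Phys. Rev. Lett.}, 64:1613--1616, 1990.

\bibitem{DRSV} D.~Dhar, P.~Ruelle, S.~Sen, and D.-N. Verma. Algebraic aspects of Abelian sandpile models. \emph{J. Phys. A}, 28:805--831, 1995.

\bibitem{FM} T.~Feder and M.~Mihail. Balanced matroids. In \emph{Proceedings of the 24th ACM Symposium on Theory of Computing}, pages 26--38, 1992.

\bibitem{GJ} S.~L. Gamlin and A.~A. J\'arai. Anchored burning bijections on finite and infinite graphs. \emph{Electron. J. Probab.}, 19, 2014. arXiv:1405.5397.

\bibitem{H} T.~Hutchcroft. Indistinguishability of collections of trees in the uniform spanning forest. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56:917--927, 2020.

\bibitem{Jsurvey} A.~A. J\'arai. Sandpile models. \emph{Probab. Surv.}, 15:243--306, 2018.

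\bibitem{JR} A.~A. J\'arai and F.~Redig. Infinite volume limit of the Abelian sandpile model in dimensions $d\geq3$. \emph{Probab. Theory Related Fields}, 141:181--212, 2008.

\bibitem{JW} A.~A. J\'arai and N.~Werning. Minimal configurations and sandpile measures. \emph{J. Theoret. Probab.}, 27:153--167, 2014.

\bibitem{LR} O.~E. Lanford and D.~Ruelle. Observables at infinity and states with short range correlations in statistical mechanics. \emph{Comm. Math. Phys.}, 13:194--215, 1969.

\bibitem{LS} M.~Lang and M.~Shkolnikov. Harmonic dynamics of the Abelian sandpile. \emph{Proc. Natl. Acad. Sci. USA}, 116:2821--2830, 2019.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{MRS} C.~Maes, F.~Redig, and E.~Saada. The infinite volume limit of dissipative Abelian sandpiles. \emph{Comm. Math. Phys.}, 244:395--417, 2004.

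\bibitem{MD} S.~N. Majumdar and D.~Dhar. Equivalence between the Abelian sandpile model and the $q\to0$ limit of the Potts model. \emph{Physica A}, 185:129--145, 1992.

\bibitem{Pem} R.~Pemantle. Choosing a spanning tree for the integer lattice uniformly. \emph{Ann. Probab.}, 19:1559--1574, 1991.

\bibitem{PYY} D.~Perkinson, Q.~Yang, and K.~Yu. $G$-parking functions and tree inversions. \emph{Combinatorica}, 37:269--282, 2017.

\bibitem{SV} K.~Schmidt and E.~Verbitskiy. Abelian sandpiles and the harmonic model. \emph{Comm. Math. Phys.}, 292:721--759, 2009.

\bibitem{Sheffield} S.~Sheffield. Uniqueness of maximal entropy measure on essential spanning forests. \emph{Ann. Probab.}, 34:857--864, 2006.

\bibitem{Strasser} G.~Strasser. Abelian sandpiles and algebraic models. arXiv:1707.02281, 2017.

\end{thebibliography}
\end{document}
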